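\documentclass[12pt,reqno]{amsart}

\usepackage{amsfonts, amssymb, amsmath, fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathsf T}
\def \P {\mathbb{P}}
\def \e {\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the Farrell--Vershynin bound for symmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60B20, 15B52}


\begin{abstract}
  Farrell and Vershynin proved that if the entries of a symmetric $n \times n$ matrix $A$ are independent
  up to symmetry and have bounded densities, then $\|A^{-1}\| = O(n^2)$ with high probability,
  however large the entries may be.
  We derive their inequality, with the constant $8$ lowered to $2$, from a one-line identity and a union bound.
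  The proof involves no determinants, resolvents or eigenvalues.
\end{abstract}

\maketitle

\section{Introduction}

Let a fixed $n \times n$ matrix $D$ be perturbed by a random matrix $R$.
When can the spectral norm $\|(D+R)^{-1}\|$ be bounded without knowing anything about the size of $D$?

The question comes from the {\em smoothed analysis} of algorithms, and the answer depends on the noise.
If $R$ has independent standard normal entries, Sankar, Spielman and Teng \cite{SST} showed that
this norm is typically $O(\sqrt{n})$, uniformly in $D$.
For discrete noise, a uniform bound can fail; see Tao and Vu \cite{TV}.

Farrell and Vershynin \cite{FV} showed that for {\em symmetric} matrices $A = D+R$,
a bound $K$ on the densities of the entries suffices:
\begin{equation}				\label{eq: FV}
\P \big\{ \|A^{-1}\| \ge n^2 t \big\} \le 8K/t, \quad t > 0.
\end{equation}
They use Jacobi's formula and Cramer's rule to write $(A^{-1})_{i,j}$ as a rational function of $A_{i,j}$,
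bound its tail by a case analysis, and combine the $n^2$ tail bounds through
a weak $L_1$ inequality of Hagelstein \cite{Hag}.

\medskip

The theory of random Schr\"odinger operators offers two other routes to \eqref{eq: FV}.
Both use only the randomness of the diagonal.
The first is Wegner's estimate \cite{Wegner} (see also \cite[(1.2)]{APSSS}), by which an interval $I$
contains on average at most $Kn|I|$ eigenvalues of $A$. It gives the stronger inequality
\begin{equation}				\label{eq: Wegner}
\P \big\{ \|A^{-1}\| \ge n t \big\} \le 2K/t, \quad t > 0.
\end{equation}
One standard proof bounds the number of eigenvalues through the trace of a complex resolvent,
computes the diagonal of the resolvent by a rank-one formula, and integrates a Poisson kernel \cite{AW}.
Another differentiates a smoothed eigenvalue counting function and applies interlacing \cite{Kirsch}.

The second route is Stollmann's lemma \cite{Stollmann}, an anti-concentration inequality for
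monotone functions of independent variables, proved by enlarging a sublevel set one coordinate at a time.
The min-max principle makes it applicable to each eigenvalue of $A$, and \eqref{eq: FV} follows;
see \cite[Section~2]{Chulaevsky}.

\medskip

In this note we prove \eqref{eq: FV} directly from the definition of the norm, with none of these tools.
We set $\|A^{-1}\| = \infty$ if $A$ is singular.

\begin{theorem}				\label{thm: main}
Let $A$ be a real symmetric $n \times n$ random matrix. Suppose that the entries on and above the diagonal
are independent, and that each of them has a density bounded by $K$. Then
\begin{equation}				\label{eq: main}
\P \big\{ \|A^{-1}\| \ge n^2 t \big\} \le 2K/t, \quad t > 0.
\end{equation}
\end{theorem}

In view of \eqref{eq: Wegner}, our contribution is the proof and not the estimate.
We do not recover \eqref{eq: Wegner}, nor do we address the bound $O(\sqrt{n})$ conjectured in \cite{FV}.
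The latter was established for noise from the Gaussian orthogonal ensemble by Bourgain \cite{Bourgain} and by
Aizenman, Peled, Schenker, Shamis and Sodin \cite{APSSS}.

\begin{remark}
  The ingredients of the proof are familiar, although we have not found this combination in the literature.
  Passing to a large coordinate of an almost null vector is a standard step in invertibility problems;
  see e.g. \cite{RV}.
  Identity \eqref{eq: identity} below is a discrete form of Green's identity.
  It expresses the principle that a diagonal entry matters when the corresponding coordinate of an eigenvector is large,
  which underlies the Wegner-type estimates of Bourgain and Kenig \cite{BK} and of Ding and Smart \cite{DS}.
  Closest in outline is Stollmann's argument \cite{Stollmann}, which also covers an event by sets that are
  short in one coordinate direction. There the sets are built from monotonicity;
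  here they are explicit, and they are short by symmetry alone.
\end{remark}

\begin{remark}
  Independence is used only to ensure that each diagonal entry $A_{k,k}$, given all the other entries,
  has density at most $K$. The off-diagonal entries may thus be dependent, discrete or deterministic.
\end{remark}

\begin{remark}
  For Hermitian matrices, the same proof works with vectors in $\C^n$ and with conjugate transposes
  in \eqref{eq: identity}. With ordinary transposes it also covers {\em complex symmetric} matrices,
  provided that the real part of each $A_{k,k}$, given the other entries, has density at most $K$.
  Such matrices need not be self-adjoint, as the estimates of Wegner and Stollmann require.
\end{remark}

\begin{remark}
  The argument in \cite{FV} controls the Hilbert--Schmidt norm of $A^{-1}$ as well, and so does ours.
  Let $m = (A^{-1})_{k,j}$ be an entry of largest absolute value, and let $x$ be the $j$-th column
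  of $A^{-1}$ divided by $m$. Then $x_k = \|x\|_\infty = 1$ and $\|Ax\|_1 = 1/|m|$.
  Lemma~\ref{lem: face} below and a union bound over $k$ give $\P \{ |m| \ge nt \} \le 2K/t$.
  Since $\|A^{-1}\|_{\mathrm{HS}} \le n|m|$, inequality \eqref{eq: main} holds for this norm too.
\end{remark}

The next section contains the whole proof. The idea is that two symmetric matrices which differ
only in the entry $(k,k)$ cannot both nearly annihilate vectors peaking at the $k$-th coordinate,
unless the two entries are close.

\section{Proof of Theorem~\ref{thm: main}}

Consider the following $n$ faces of the cube:
$$
F_k := \big\{ x \in [-1,1]^n : \; x_k = 1 \big\}, \quad k = 1, \ldots, n.
$$

\begin{lemma}				\label{lem: face}
  Under the assumptions of Theorem~\ref{thm: main}, for every $k$ and every $\e > 0$,
  $$
  \P \Big\{ \min_{x \in F_k} \|Ax\|_1 \le \e \Big\} \le 2K\e.
  $$
\end{lemma}

\begin{proof}
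Condition on the entries other than $A_{k,k}$, and write $A(a)$ for the matrix with $A_{k,k} = a$.
Suppose the event occurs for two values $a$ and $b$, so that
$\|A(a)x\|_1 \le \e$ and $\|A(b)y\|_1 \le \e$ for some $x, y \in F_k$.
Since $x_k = y_k = 1$ and $A(b)$ is symmetric,
\begin{equation}				\label{eq: identity}
a - b = y^\T \big( A(a) - A(b) \big) x = y^\T \big( A(a) x \big) - \big( A(b) y \big)^\T x.
\end{equation}
All coordinates of $x$ and $y$ are at most $1$ in absolute value, so
$$
|a-b| \le \|A(a)x\|_1 + \|A(b)y\|_1 \le 2\e.
$$
Hence the values of $A_{k,k}$ for which the event occurs lie in an interval of length $2\e$.
The conditional density of $A_{k,k}$ is at most $K$, so this interval has probability at most $2K\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: main}]
If $\|A^{-1}\| \ge n^2 t$, then $\|Ax\|_2 \le \|x\|_2 / (n^2 t)$ for some $x \ne 0$.
Dividing $x$ by a coordinate of largest absolute value, we may assume that $x \in F_k$ for some $k$.
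Then $\|x\|_2 \le \sqrt{n}$, and by the Cauchy--Schwarz inequality,
$$
\|Ax\|_1 \le \sqrt{n} \, \|Ax\|_2 \le \frac{1}{nt}.
$$
By Lemma~\ref{lem: face} and a union bound over $k$, such a vector exists with probability
at most $n \cdot 2K/(nt) = 2K/t$.
\end{proof}

\end{document}
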